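# Non-uniqueness for the Calderón problem with disjoint data on balls and solid tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daudé, Kamran and Nicoleau found conformally related, gauge-inequivalent metrics on two-ended cylinders that have the same disjoint Dirichlet-to-Neumann data at one frequency. They conjectured that uniqueness modulo gauge holds when the boundary is connected. We disprove this. On the ball of any dimension $n\ge3$, at any frequency and for any two separated caps, we construct arbitrarily many smooth, pairwise non-conformal metrics with the same data. We also obtain continuous families of potentials and of isotropic conductivities in the Euclidean ball, so a uniqueness theorem of Kenig and Salo is sharp. On the solid torus we construct non-conformal metrics with the same data at all frequencies.

## 1. Introduction

Let $(M,g)$ be a smooth compact connected Riemannian $n$-manifold with boundary. Let $\Gamma_D,\Gamma_N\subset\partial M$ be disjoint nonempty open sets. If $\lambda$ is not a Dirichlet eigenvalue, put
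$$\Lambda_g(\lambda)\psi=\partial_\nu u|_{\Gamma_N},\qquad -\Delta_gu=\lambda u,\quad u|_{\partial M}=\psi\in C_c^\infty(\Gamma_D).$$
We write $\Lambda_{g,V}$ for the same map for the equation $(-\Delta_g+V)u=0$.

Two operations are known to preserve $\Lambda_g(\lambda)$ when $n\geq 3$:

- **(G1)** $g\mapsto\Phi^*g$, where $\Phi$ is a diffeomorphism fixing $\Gamma_D\cup\Gamma_N$ pointwise.
- **(G2)** $g\mapsto c^4g$, where $c>0$, $\ \Delta_gc^{n-2}+\lambda(c^{n-2}-c^{n+2})=0$, and $c=1$ on $\Gamma_D\cup\Gamma_N$.

Two metrics are *gauge equivalent* if a finite chain of these operations joins them. For $n=2$ and $\lambda\ne0$ only (G1) is allowed.

### Previous results

**Counterexamples at one frequency.** Daudé, Kamran and Nicoleau [2] discovered (G2). Extending [1], they constructed infinitely many gauge-inequivalent metrics with the same $\Lambda_g(\lambda)$ [2, Theorem 4.1], and similar families of potentials [2, Theorem 3.1]. In these examples $M=[0,1]\times K$ with $K$ closed, and $\Gamma_D,\Gamma_N$ lie in different boundary components. The metrics are conformal to each other and depend on $\lambda$.

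Their conjecture (Q5) has two parts:

1. If $\partial M$ is connected, $\Lambda_g(\lambda)$ determines $g$ up to gauge.
2. If $\Gamma_D,\Gamma_N$ lie in different components of $\partial M$, there are counterexamples modulo gauge.

The later counterexamples in [3, 4] concern non-smooth metrics or different equations.

**Uniqueness at one frequency.** Refining [8], Kenig and Salo [7, Theorem 2.3] proved a result which, for the Euclidean ball with $n\ge3$, says that data on two complementary open hemispheres determine a continuous potential. For $n=2$, certain interlacing arcs suffice [6]. Uniqueness for smooth metrics when $\Gamma_D=\Gamma_N$, $\lambda=0$ and $n\ge3$ has been announced in [11].

**All frequencies.** Lassas and Oksanen proved that the corresponding wave data determine $(M,g)$ if $\overline\Gamma_D\cap\overline\Gamma_N\neq\emptyset$ [9], or under exact controllability [10].

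Ylinen [12] recently constructed pairs of non-isometric *closed* manifolds of every dimension $\ge2$ with the same disjoint interior wave data. Taking products gives examples with boundary. Such products have connected boundary only if $n\ge4$, and they are never balls or solid tori.

### New results

Let $\mathbb B\subset\mathbb R^n$ be the closed unit ball and $e$ the Euclidean metric. All metrics and coefficients below are smooth up to the boundary.

**Theorem 1 (the ball).** *Let $\Gamma_D,\Gamma_N\subset\partial\mathbb B$ be any two open spherical caps with disjoint closures.*

**(a)** *Let $n\ge3$, $\lambda\in\mathbb R$ and $N\in\mathbb N$. There are metrics $g_{i,t}$ on $\mathbb B$, for $1\le i\le N$ and $t\in[0,1]$, such that:*

- *$\lambda$ is not a Dirichlet eigenvalue of any of them, they agree at all points of $\Gamma_D\cup\Gamma_N$, and $\Lambda_{g_{i,t}}(\lambda)$ is independent of $(i,t)$;*
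- *if $i\ne j$, there is no conformal diffeomorphism $(\mathbb B,g_{i,t})\to(\mathbb B,g_{j,t'})$;*
- *if $t\ne t'$, there is no such conformal diffeomorphism fixing $\Gamma_D$ pointwise.*

*In particular, no two are gauge equivalent. If $\lambda=0$, they all equal one flat metric near $\overline\Gamma_D\cup\overline\Gamma_N$.*

**(b)** *Let $n\ge2$. There are distinct potentials $V_t\ge0$, $t\in[0,1]$, vanishing near $\overline\Gamma_D\cup\overline\Gamma_N$, with $\Lambda_{e,V_t}$ independent of $t$. There are also distinct scalar conductivities $\gamma_t>0$, equal to $1$ on $\partial\mathbb B$, with the same data for the equation $\operatorname{div}(\gamma_t\nabla u)=0$.*

**(c)** *Let $n\ge3$ and $\lambda\in\mathbb R$. There are pairwise gauge-inequivalent metrics $c_t^4e$, $t\in[0,1]$, which agree on $\partial \mathbb B$ and have the same $\Lambda(\lambda)$.*

By (b), the Kenig–Salo result fails as soon as the two hemispheres are separated by a band, however thin.

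Let $D^{n-1}$ be the closed unit ball of $\mathbb R^{n-1}$.

**Theorem 2 (all frequencies).** *Let $n\ge2$ and $M=S^1\times D^{n-1}$. Let $\Gamma_D=I_D\times S^{n-2}$ and $\Gamma_N=I_N\times S^{n-2}$, where $I_D,I_N$ are any open arcs with disjoint closures. There are metrics $g,\tilde g$, arbitrarily $C^\infty$-close to a flat metric and equal near $\overline\Gamma_D\cup\overline\Gamma_N$, such that:*

- *they have the same Dirichlet spectrum, and $\Lambda_g(\lambda)=\Lambda_{\tilde g}(\lambda)$ for every $\lambda$ outside it;*
- *their wave Dirichlet-to-Neumann maps from $(0,\infty)\times\Gamma_D$ to $(0,\infty)\times\Gamma_N$ agree;*
- *they are not isometric, and for $n\ge3$ they are not conformally diffeomorphic.*

Here $\partial M$ is connected for $n\geq3$, and the unmeasured part of it can be arbitrarily thin. So the hypothesis in [9] that the closures touch cannot be dropped. The same happens for isotropic media.

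**Theorem 3.** *Let $M\subset\mathbb R^3$ be a smooth solid torus of revolution, disjoint from its axis. Suppose $\overline\Gamma_D$ and $\overline\Gamma_N$ lie strictly on opposite sides of a plane containing the axis. There are sound speeds $c,\tilde c$, arbitrarily $C^\infty$-close to $1$ and not related by a rigid motion of $M$, for which $c^{-2}\partial_t^2-\Delta$ and $\tilde c^{-2}\partial_t^2-\Delta$ have the same Dirichlet-to-Neumann map from $(0,\infty)\times\Gamma_D$ to $(0,\infty)\times\Gamma_N$.*

Theorem 1 disproves part 1 of (Q5) for all $n\ge3$ and all $\lambda$. Section 5 disproves it for $n=2$, $\lambda\ne0$, and proves part 2 for every manifold of dimension $n\ge3$. We do not treat the remaining two-dimensional cases.

**Credit for the methods.** Reducing disjoint data to a one-dimensional characteristic function is the idea of [1, 2]. It is known that the transmission coefficient does not determine a compactly supported potential on the line [13, 14]. We need a version that holds for all coupling constants at once.

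Our matrix identities are relatives of the classical trace identities in $SL_2$ [5]. The digit sets of Section 2 are standard homometric sets [15], and our metrics are of Stäckel type up to conformal factors. I know [12] only through its abstract, so I claim no priority for the one-dimensional Lemma 4.1.

### Two standard tools

For $n\ge3$ and $w=c^{n-2}$,
$$-\Delta_{c^4g}-\lambda=c^{-(n+2)}\Big(-\Delta_g+\frac{\Delta_gw}{w}-\lambda c^4\Big)\,w. \tag{1}$$
The tensor $\mathcal Q(g)=\big(\tfrac{n-2}{4(n-1)}\mathrm{Scal}_g+\lambda\big)g$ satisfies
$$\mathcal Q(c^4g)=\mathcal Q(g)-\Big(\frac{\Delta_gw}{w}+\lambda(1-c^4)\Big)g. \tag{2}$$
Hence (G2) preserves $\mathcal Q$. Gauge equivalent metrics are therefore related by a conformal diffeomorphism that fixes $\Gamma_D\cup\Gamma_N$ pointwise and matches their tensors $\mathcal Q$.

We also use the method of lower and upper solutions [16, §14.1]. Suppose $w_-\le w_+$ are smooth, $F$ is smooth on the relevant range, and
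$$\Delta_gw_-+F(\cdot,w_-)\ge0\ge\Delta_gw_++F(\cdot,w_+).$$
Then for every smooth $\eta$ with $w_-\le\eta\le w_+$ on $\partial M$, the equation $\Delta_gw+F(\cdot,w)=0$ has a smooth solution with $w|_{\partial M}=\eta$ and $w_-\le w\le w_+$.

## 2. Profiles with equal transmission

Let $Q\in C_c^\infty(\mathbb R)$ be real and let $k>0$. A solution of $-v''+(k^2+Q)v=0$ equals $a_1e^{kx}+a_2e^{-kx}$ to the left of $\operatorname{supp}Q$ and $b_1e^{kx}+b_2e^{-kx}$ to the right. Let $T=T(Q,k)$ be the matrix taking $(a_1,a_2)$ to $(b_1,b_2)$.

Constancy of the Wronskian gives $\det T=1$. If $Q\ge0$, then $T_{11}>0$, because the solution equal to $e^{kx}$ on the left stays positive, increasing and convex.

Write $Q\approx Q'$ if $T(Q,k)$ and $T(Q',k)$ have the same diagonal entries for all $k>0$.

**Lemma 2.1.**

1. *$Q(\cdot-t)\approx Q$ for every $t\in\mathbb R$.*
2. *Suppose $Q\approx Q'$, both are supported in $(0,d)$, and $j,j'\in\{1,2\}$. Then*
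$$Q+Q(\cdot-jd)+Q(\cdot-3d)\ \approx\ Q'+Q'(\cdot-j'd)+Q'(\cdot-3d).$$

*Proof.* Put $D_t=\operatorname{diag}(e^{kt},e^{-kt})$. The matrix of $Q(\cdot-t)$ is $D_t^{-1}TD_t$, which proves the first claim.

The matrix of the left side of the second claim is
$$D_{3d}^{-1}\,T\,D_{(3-j)d}\,T\,D_{jd}\,T .$$
For diagonal matrices $D,D'$,
$$(TD'TDT)_{ii}=\sum_{l,m}T_{il}T_{lm}T_{mi}\,D'_{ll}D_{mm}.$$
Let $i'$ be the index different from $i$, and put $\Pi=T_{12}T_{21}=T_{11}T_{22}-1$. For $(l,m)=(i,i),(i,i'),(i',i),(i',i')$, the coefficient $T_{il}T_{lm}T_{mi}$ equals, respectively,
$$T_{ii}^3,\qquad T_{ii}\Pi,\qquad T_{ii}\Pi,\qquad T_{i'i'}\Pi .$$
So the sum depends on $T$ only through its diagonal, and it is symmetric in $D$ and $D'$. Exchanging $j=1$ and $j=2$ exchanges $D$ and $D'$. ∎

Throughout the paper we use the bump function
$$\varphi(x)=x\exp\Big(-\frac1{(x-\frac14)(\frac34-x)}\Big)\ \text{ on }(\tfrac14,\tfrac34),\qquad\varphi=0\ \text{ elsewhere}.$$
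It is smooth and satisfies $0\le\varphi\le1$. It is analytic where it is positive, and it is not symmetric about $\frac12$.

Fix $a>0$ and $m\ge1$, and put $h=2a/(4^m+1)$. For $\sigma=(\sigma_0,\dots,\sigma_{m-1})\in\{1,2\}^m$ and $t\in[0,1]$, define
$$E_\sigma=\Big\{\sum_{i=0}^{m-1}s_i4^i:\ s_i\in\{0,\sigma_i,3\}\Big\},\qquad p_{\sigma,t}(x)=\sum_{j\in E_\sigma}\varphi\Big(\frac{x+a}h-t-j\Big).$$
Then $0\le p_{\sigma,t}\le1$ and $\operatorname{supp}p_{\sigma,t}\subset[-a+\frac h4,a-\frac h4]$.

**Corollary 2.2.** *For every $\mu\ge0$ and all $\sigma,\sigma',t,t'$, we have $\mu p_{\sigma,t}\approx\mu p_{\sigma',t'}$.*

*Proof.* Start from $\mu\varphi(x/h)$. Apply the second part of Lemma 2.1 with $d=h,4h,\dots,4^{m-1}h$, and then the first part. ∎

The sets $E_\sigma$ are distinct, and each has minimum $0$ and maximum $4^m-1$. The reflection $j\mapsto4^m-1-j$ replaces each $\sigma_i$ by $3-\sigma_i$. Therefore:

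$$\text{no two of the }2^{m-1}\text{ sets }E_\sigma\text{ with }\sigma_0=1\text{ are related by a translation or reflection.} \tag{3}$$

## 3. Proof of Theorem 1

### 3.1 Coordinates

Regard the interior of $\mathbb B$ as hyperbolic space. The two caps are the ideal boundaries of two half-spaces at positive distance. Move their common perpendicular onto the $z_n$-axis, with its midpoint at $0$. This gives a Möbius automorphism $\Psi$ of $\mathbb B$ taking the caps to the *standard caps*
$$\Gamma_D=\{z_n<-\tanh a\},\qquad\Gamma_N=\{z_n>\tanh a\}$$
for some $a>0$. We first work with these.

Let $\mathbb S_+=\{\theta=(\theta',\theta_n)\in S^{n-1}:\theta_n\ge0\}$. The bispherical coordinates
$$z=\Omega\cdot(\theta',\sinh x),\qquad\Omega=(\cosh x+\theta_n)^{-1}\le1,$$
identify $\mathbb R\times\mathbb S_+$ with $\mathbb B$ minus the two poles $(0,\dots,0,\pm1)$. In these coordinates,
$$e=\Omega^2(dx^2+g_{\mathbb S_+}).$$
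We assign $x=\pm\infty$ to the poles. On the boundary $z_n=\tanh x$, so the standard caps are the boundary parts of $\{x<-a\}$ and $\{x>a\}$.

Let
$$\mathcal L=-\sum_{i<j\le n-1}(z_i\partial_j-z_j\partial_i)^2,$$
with $\mathcal L=0$ if $n=2$. The rotation fields in this sum are tangent to $\partial\mathbb B$ and annihilate $x$ and $\Omega$. For nonnegative $p,q\in C_c^\infty(-a,a)$, put
$$P_{p,q}=-\Delta+\Omega^{-2}\big(p(x)\mathcal L+q(x)\big).$$
This operator has smooth coefficients on $\mathbb B$. It is elliptic and symmetric, and its quadratic form dominates $\int|\nabla u|^2$. So its Dirichlet problem is uniquely solvable.

Conformal covariance of the Yamabe operator gives
$$P_{p,q}=\Omega^{-\frac{n+2}2}\Big(-\partial_x^2-\Delta_{\mathbb S_+}+\tfrac{(n-2)^2}4+p\mathcal L+q\Big)\Omega^{\frac{n-2}2}. \tag{4}$$

### 3.2 Equality of solutions beyond the band

**Proposition 3.1.** *Suppose $\mu p+q\approx\mu\tilde p+\tilde q$ for all $\mu\ge0$. If $P_{p,q}u=0=P_{\tilde p,\tilde q}\tilde u$ and $u,\tilde u$ have the same boundary value $\psi\in C_c^\infty(\Gamma_D)$, then $u=\tilde u$ on $\{x>a\}$.*

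*Proof.* Extend $\psi$ to $\hat\psi\in C^\infty(\mathbb B)$ supported in $\{x<-a\}$. On that set both operators equal $-\Delta$. Put
$$v=\Omega^{\frac{n-2}2}(u-\hat\psi),\qquad\tilde v=\Omega^{\frac{n-2}2}(\tilde u-\hat\psi),\qquad F=\Omega^{\frac{n+2}2}\Delta\hat\psi .$$
The functions $v,\tilde v$ are smooth and bounded, and they vanish on $\mathbb R\times\partial\mathbb S_+$.

The operator $\mathcal L$ is symmetric and nonnegative, and it preserves each Dirichlet eigenspace of $\Delta_{\mathbb S_+}$. So $L^2(\mathbb S_+)$ has an orthonormal basis of Dirichlet eigenfunctions $Y$ satisfying
$$\big(-\Delta_{\mathbb S_+}+\tfrac{(n-2)^2}4\big)Y=k^2Y,\qquad\mathcal LY=\mu Y,\qquad k>0,\ \mu\ge0.$$
Fix one such $Y$. By (4), the coefficients of $v,\tilde v,F$ along $Y$ satisfy
$$-v_Y''+(k^2+\mu p+q)v_Y=F_Y=-\tilde v_Y''+(k^2+\mu\tilde p+\tilde q)\tilde v_Y,$$
and $F_Y=0$ for $x\ge-a$. Let $T,\tilde T$ be the matrices of these two potentials.

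By boundedness, $v_Y=be^{-kx}$ and $\tilde v_Y=\tilde be^{-kx}$ for $x\ge a$. Applying $T^{-1}$, we find that just to the right of $-a$,
$$v_Y=b\,(-T_{12}e^{kx}+T_{11}e^{-kx}),$$
and similarly for $\tilde v_Y$.

On a neighbourhood of $(-\infty,-a]$, the difference $v_Y-\tilde v_Y$ is a bounded solution of $y''=k^2y$. It is therefore a multiple of $e^{kx}$, so $bT_{11}=\tilde b\tilde T_{11}$. Since $T_{11}=\tilde T_{11}>0$, we get $b=\tilde b$. This holds for every $Y$, which proves the proposition. ∎

### 3.3 Proof of (b)

Fix $\sigma$ and $\varepsilon>0$. For the standard caps put $V_t=\varepsilon\Omega^{-2}p_{\sigma,t}(x)$. These potentials are distinct and vanish near the closed caps. They have the same data by Corollary 2.2 and Proposition 3.1 with $p=\tilde p=0$.

For general caps write $\Psi^*e=J^2e$, and replace $V_t$ by $J^2\,V_t\circ\Psi$. The data still agree, because
$$(-\Delta+J^2\,V\circ\Psi)\big(J^{\frac{n-2}2}u\circ\Psi\big)=J^{\frac{n+2}2}\big((-\Delta+V)u\big)\circ\Psi .$$

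Now solve $(-\Delta+V_t)w_t=0$ with $w_t=1$ on $\partial\mathbb B$. The maximum principle gives $w_t>0$. For $\gamma_t=w_t^2$ we have
$$\operatorname{div}(\gamma_t\nabla u)=w_t(\Delta-V_t)(w_tu).$$
On $\Gamma_N$, where $u=0$, we also have $\gamma_t\partial_\nu u=\partial_\nu(w_tu)$. So the data of $\gamma_t$ are $\Lambda_{e,V_t}$. The $\gamma_t$ are distinct because $V_t=\Delta w_t/w_t$. ∎

### 3.4 Prescribing the frequency, and proof of (c)

Let $n\ge3$. Fix $\delta>0$ with $|\lambda|(3\delta/2)^{4/(n-2)}\le\frac12$.

**Lemma 3.2.** *Let $\hat g$ be a metric on $\mathbb B$ with $\Delta_{\hat g}|z|^2\ge n$, and let $0\le V\le\frac12$ be smooth. There is a smooth $w>0$ with*
$$\Delta_{\hat g}w=\big(V+\lambda w^{\frac4{n-2}}\big)w,\qquad w|_{\partial\mathbb B}=\delta .$$
*For $g=w^{4/(n-2)}\hat g$, the number $\lambda$ is not a Dirichlet eigenvalue, and $\Lambda_g(\lambda)=\delta^{-2/(n-2)}\Lambda_{\hat g,V}$.*

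*Proof.* The functions $w_\pm=\delta\big(1\pm\frac12(1-|z|^2)\big)$ take values in $[\delta/2,3\delta/2]$. On this range the right side of the equation has absolute value at most $3\delta/2$. Also $\mp\Delta_{\hat g}w_\pm\ge n\delta/2\ge3\delta/2$. So $w_-$ and $w_+$ are lower and upper solutions, and $w$ exists.

By (1), $-\Delta_gu=\lambda u$ if and only if $(-\Delta_{\hat g}+V)(wu)=0$. As $V\ge0$, the number $\lambda$ is not an eigenvalue.

The solution with boundary value $\psi$ is $u=\delta\hat u/w$, where $(-\Delta_{\hat g}+V)\hat u=0$ and $\hat u|_{\partial\mathbb B}=\psi$. On $\Gamma_N$ we have $\hat u=0$, $w=\delta$ and $\nu_g=\delta^{-2/(n-2)}\nu_{\hat g}$. This gives the formula. ∎

To prove (c), apply the lemma with $\hat g=e$ and the potentials from (b), choosing $\varepsilon$ so that $V_t\le\frac12$. The resulting metrics $c_t^4e$ have the same data. By (2), $\mathcal Q(c_t^4e)=-V_t\,e$.

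We use the following consequence of Liouville's theorem.

**(L)** Let $O\subset\mathbb B$ be connected and relatively open, with $\Gamma_D\subset O$. A conformal embedding $(O,e)\to(\mathbb B,e)$ fixing $\Gamma_D$ pointwise is the identity.

Indeed, such a map is the restriction of a Möbius transformation fixing an open piece of the unit sphere. It is thus the identity or the inversion in that sphere, and the inversion does not map $O$ into $\mathbb B$.

By (L) and the remark after (2), gauge equivalence of $c_t^4e$ and $c_{t'}^4e$ forces $V_t=V_{t'}$. Hence $t=t'$. ∎

### 3.5 Proof of (a)

The statement is invariant under pullback by $\Psi$, so we use the standard caps.

**Step 1: the metrics and their data.** For $p=p_{\sigma,t}$ define
$$\hat g_p=e+\Omega^2p(x)\big(|\theta'|^2dx^2+d\theta_n^2\big).$$
This is a smooth metric on $\mathbb B$, and it is Euclidean where $p(x)=0$.

Write $\theta=(\omega\sin s,\cos s)$ with $\omega\in S^{n-2}$. Let $\rho=\Omega\sin s$ be the distance to the $z_n$-axis. Since $d\rho^2+dz_n^2=\Omega^2(dx^2+ds^2)$,
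$$\hat g_p=(1+p\sin^2s)(d\rho^2+dz_n^2)+\rho^2g_{S^{n-2}}. \tag{5}$$
We have $\mathcal L=-\Delta_{S^{n-2}}$, so (5) gives
$$(1+p\sin^2s)\,\Delta_{\hat g_p}=\Delta-\frac{p\sin^2s}{\rho^2}\mathcal L=-P_{p,0}. \tag{6}$$
By Corollary 2.2 and Proposition 3.1, the map $\Lambda_{\hat g_p,0}$ is independent of $(\sigma,t)$.

Formula (6) also gives $\Delta_{\hat g_p}|z|^2=2n/(1+p\sin^2s)\ge n$. Lemma 3.2 with $V=0$ therefore provides metrics $g_{\sigma,t}$, conformal to $\hat g_{p_{\sigma,t}}$, all with the same $\Lambda(\lambda)$. On both caps they equal $\delta^{4/(n-2)}e$. If $\lambda=0$ we take $w=\delta=1$.

Choose $m$ with $2^{m-1}\ge N$, and use $N$ of the indices $\sigma$ with $\sigma_0=1$. It remains to distinguish the conformal classes.

**Step 2: the bumps are conformally visible.** Let $\mathcal N_p$ be the support of the Weyl tensor of $\hat g_p$ if $n\ge4$, and of its Cotton tensor if $n=3$. This set is a conformal invariant. We claim that
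$$\mathcal N_p=\{x\in\operatorname{supp}p\}. \tag{7}$$
The inclusion $\subset$ is clear.

For the converse, put $U=\sin^{-2}s$. By (5), on $\{0<s<\pi/2\}$ the metric $\hat g_p$ is conformal to the product
$$G+g_{S^{n-2}},\qquad G=(U+p)(dx^2+ds^2).$$
The product of a surface with a circle or a round sphere is locally conformally flat only if the surface has locally constant Gauss curvature (see [17, Chapter 1]).

The Gauss curvature of $G$ is
$$K_G=-\frac{(\partial_x^2+\partial_s^2)\log(U+p)}{2(U+p)}.$$
Using $U_s^2=4U^3-4U^2$ and $U_{ss}=6U^2-4U$, we obtain
$$K_G+1=-\frac{(p''-4p-6p^2)\,U+pp''-(p')^2-2p^3}{2(U+p)^3}.$$

Suppose $K_G$ is constant on an open rectangle on which $p>0$. For each $x$ in its base, the right side is a rational function of $U$ that is constant on an interval and tends to $0$ as $U\to\infty$. It therefore vanishes identically. So $p''=4p+6p^2$ on an interval.

By analyticity this equation holds on a whole component of $\{p>0\}$. At an endpoint of that component, $p=p'=0$. Uniqueness for ordinary differential equations then gives $p=0$ on the component, a contradiction.

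Hence $\mathcal N_p$ contains $\{p(x)>0,\ 0<s<\pi/2\}$. Taking closures proves (7).

**Step 3: the gaps are conformal invariants.** By (7), the components of $\mathcal N_p$ are bands $N_1,\dots,N_{3^m}$, which we order by $x$. The band $N_j$ separates $N_i$ from $N_l$ in $\mathbb B$ exactly when $j$ lies between $i$ and $l$. So a conformal diffeomorphism between two of our metrics maps bands to bands, and it preserves or reverses their order.

Consider the conformal capacity
$$C_i=\inf\Big\{\int_{\mathbb B}|du|^n\,d\mathrm{Vol}:\ u\text{ Lipschitz},\ u|_{N_i}=0,\ u|_{N_{i+1}}=1\Big\}.$$
The region between these two bands is conformal to the product $(0,\ell_i)\times\mathbb S_+$, where $\ell_i$ is the length of the gap in $x$. Hölder's inequality on each $x$-line gives $C_i\ge|\mathbb S_+|\,\ell_i^{1-n}$. Equality is attained by the function that is affine in $x$ on the gap and constant on either side.

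Thus the sequence $(\ell_i)$, up to reversal, is a conformal invariant. If $E_\sigma=\{j_1<j_2<\cdots\}$, then $\ell_i=h(j_{i+1}-j_i-\frac12)$. By (3), a conformal diffeomorphism $\Phi:(\mathbb B,g_{\sigma,t})\to(\mathbb B,g_{\sigma',t'})$ can exist only if $\sigma=\sigma'$.

**Step 4: the parameter $t$.** Suppose in addition that $\Phi$ fixes $\Gamma_D$ pointwise. The component of $\mathbb B\setminus\mathcal N_p$ containing $\Gamma_D$ is
$$O_t=\{x<-a+h(t+\tfrac14)\},$$
so $\Phi(O_t)=O_{t'}$. On these sets the metrics are conformal to $e$. By (L), $\Phi$ is the identity on $O_t$, and hence $t=t'$. ∎

## 4. All frequencies

### 4.1 An exchange lemma on the circle

Fix an integer $\ell\ge3$ and let $\mathbb T=\mathbb R/(2\ell+4)\mathbb Z$. Put
$$S=\{0,\,2,\,\ell+3,\,2\ell+3\},\qquad\tilde S=\{1,\,2,\,\ell+2,\,2\ell+3\},$$
$$b=\sum_{j\in S}\varphi(\cdot-j),\qquad\tilde b=\sum_{j\in\tilde S}\varphi(\cdot-j).$$
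These functions on $\mathbb T$ agree on the arcs $J_D=[2,\ell+2]$ and $J_N=[\ell+4,2\ell+4]$. However,
$$\tilde b(\pm x+x_0)\not\equiv b(x)\qquad\text{for either sign and every }x_0. \tag{8}$$
A reflection is impossible because $\varphi$ is not symmetric. A translation is impossible because the cyclic gap sequences of $S$ and $\tilde S$ are $(1,2,\ell+1,\ell)$ and $(1,\ell,\ell+1,2)$.

**Lemma 4.1.** *Let $\alpha>0$ and $\beta$ be smooth real functions on $[0,1]$. On $\mathbb T$ put*
$$L=-\partial_x\,\alpha(b(x))\,\partial_x+\beta(b(x)),$$
*and define $\tilde L$ in the same way from $\tilde b$. Let $F$ be smooth and supported in $J_D$. There is a bijection $v\mapsto\tilde v$ from the solutions of $Lv=F$ to those of $\tilde L\tilde v=F$ such that $v=\tilde v$ on $J_N$. Moreover $\dim\ker L=\dim\ker\tilde L$.*

*Proof.* Let $A,B\in SL_2(\mathbb R)$ propagate the vector $(v,\alpha v')$, for the homogeneous equation, across a unit cell with and without a bump, respectively. Put
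$$X=BA,\qquad Y=AB,\qquad R=B^{\ell-1}A,\qquad R'=AB^{\ell-1}.$$
The propagators along the four consecutive arcs are:

| | $[0,2]$ | $J_D$ | $[\ell+2,\ell+4]$ | $J_N$ |
|---|---|---|---|---|
| $L$ | $X$ | $R$ | $Y$ | $R'$ |
| $\tilde L$ | $Y$ | $R$ | $X$ | $R'$ |

With the source $F$, propagation across $J_D$ is an affine map $\zeta\mapsto R\zeta+\xi$. The vector $\xi$ is the same for both operators.

Start with Cauchy data $\zeta$ at the point $\ell+4$ and go once around the circle. The solution of $Lv=F$ is periodic exactly when $\zeta=Y(RXR'\zeta+\xi)$. So the periodicity conditions for $L$ and $\tilde L$ are, respectively,
$$(Y^{-1}-RXR')\zeta=\xi,\qquad(X^{-1}-RYR')\zeta=\xi. \tag{9}$$

We show that the two matrices in (9) are equal. Put $Z=X-Y$. Since $\operatorname{tr}X=\operatorname{tr}Y$ and $C^{-1}=(\operatorname{tr}C)I-C$ for $C\in SL_2$, we have $Y^{-1}-X^{-1}=Z$.

From $A^2=(\operatorname{tr}A)A-I$ we get
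$$AZA=ABA^2-A^2BA=BA-AB=Z.$$
In the same way $BZB=Z$. Hence $RZR'=Z$, and the difference of the two matrices is $Z-RZR'=0$.

So the same vectors $\zeta$ give periodic solutions of both equations, and these solutions agree on $J_N$. The case $F=0$ gives the statement about kernels. ∎

### 4.2 Proof of Theorem 2

Identify $S^1$ with $\mathbb T$ by a diffeomorphism taking $\overline I_D$ and $\overline I_N$ into the interiors of $J_D$ and $J_N$. For $\varepsilon>0$ put $f=1+\varepsilon b$, and define on $\mathbb T\times D^{n-1}$
$$g=(f(x)^2+\varepsilon|y|^2)\,dx^2+f(x)^2|dy|^2+\varepsilon\,(y\cdot dy)^2 .$$
Define $\tilde g$ in the same way from $\tilde b$. The two metrics agree over $J_D\cup J_N$. As $\varepsilon\to0$, both tend to the flat metric $dx^2+|dy|^2$.

**Equality of the data.** Write $y=s\omega$ with $s=|y|$, and put $W=f^2+\varepsilon s^2$. Then
$$g=W(dx^2+ds^2)+f^2s^2g_{S^{n-2}}.$$
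Let $\mathcal L=-\Delta_{S^{n-2}}$, which is zero if $n=2$. Since $W/(f^2s^2)=s^{-2}+\varepsilon f^{-2}$,
$$W(-\Delta_g-\lambda)=-f^{2-n}\partial_xf^{n-2}\partial_x+\varepsilon f^{-2}\mathcal L-\lambda f^2+\mathcal K,\qquad\mathcal K=-\Delta_y-\varepsilon\lambda|y|^2 .$$

Fix $\lambda\in\mathbb R$. The Dirichlet operator $\mathcal K$ is self-adjoint, has compact resolvent and commutes with rotations. Choose an orthonormal basis $(Y_j)$ of $L^2(D^{n-1})$ with $\mathcal KY_j=\kappa_jY_j$ and $\mathcal LY_j=\mu_jY_j$. The same basis serves for both metrics.

On the $j$-th coefficient of a smooth function vanishing on $\partial M$, the operator $f^{n-2}W(-\Delta_g-\lambda)$ acts as
$$L_j=-\partial_xf^{n-2}\partial_x+f^{n-2}\big(\varepsilon\mu_jf^{-2}-\lambda f^2+\kappa_j\big).$$
This has the form required in Lemma 4.1. The Dirichlet eigenspace at $\lambda$ is $\bigoplus_j(\ker L_j)\otimes Y_j$. So the two spectra agree, with multiplicities.

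Now suppose $\lambda$ is not an eigenvalue. Then every $L_j$ and $\tilde L_j$ is injective. Let $u,\tilde u$ be the solutions with boundary value $\psi\in C_c^\infty(\Gamma_D)$. Extend $\psi$ to a smooth function $\hat\psi$ supported over the interior of $J_D$.

The coefficients of $u-\hat\psi$ and $\tilde u-\hat\psi$ solve $L_jv_j=F_j$ and $\tilde L_j\tilde v_j=F_j$. The source $F_j$ is supported in $J_D$, and it is the same in both equations because the metrics agree over $J_D$. Lemma 4.1 gives $u=\tilde u$ over $J_N$.

Hence $\Lambda_g(\lambda)=\Lambda_{\tilde g}(\lambda)$. The equality extends to complex $\lambda$ by analyticity.

Consider next the wave equation with zero initial data and boundary data in $C_c^\infty((0,\infty)\times\Gamma_D)$. By conservation of energy, the solution is bounded in time in every Sobolev norm. Its Laplace transform at $\tau>0$ solves the elliptic problem with $\lambda=-\tau^2$. Injectivity of the Laplace transform gives equality of the wave data.

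**Inequivalence for $n\ge3$.** On the boundary $s=1$, the principal curvatures in the directions of $\mathbb T$ and of $S^{n-2}$ are
$$k_1=\varepsilon W^{-3/2},\qquad k_2=W^{-1/2},\qquad\text{so that}\quad k_2-k_1=f^2W^{-3/2}>0 .$$
Under a conformal change $g\mapsto e^{2\phi}g$, they become $e^{-\phi}(k_i+\partial_\nu\phi)$. So a conformal diffeomorphism preserves each of the two principal distributions. It also preserves the boundary metric
$$(k_2-k_1)^2\,g|_{T\partial M}=H^2dx^2+H^3g_{S^{n-2}},\qquad H=\frac{f^2}{f^2+\varepsilon}.$$

The boundary restriction of a conformal diffeomorphism $(M,g)\to(M,\tilde g)$ therefore has the form $(x,\omega)\mapsto(\chi(x),\Theta(\omega))$, where
$$(\tilde H\circ\chi)^3\,\Theta^*g_{S^{n-2}}=H^3g_{S^{n-2}},\qquad(\tilde H\circ\chi)\,|\chi'|=H .$$
The first equation shows that $\Theta$ multiplies the metric by a constant. Comparing volumes shows that this constant is $1$. Thus $\tilde H\circ\chi=H$ and $|\chi'|=1$. Since $H$ is a strictly increasing function of $b$, this contradicts (8).

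**Inequivalence for $n=2$.** An isometry maps boundary circles to boundary circles. It preserves the geodesic curvature $\varepsilon W^{-3/2}$ and the length element $W^{1/2}|dx|$. This again gives $\tilde b\circ\chi=b$ with $|\chi'|=1$, contradicting (8). ∎

### 4.3 Proof of Theorem 3

Use cylindrical coordinates $(r,\vartheta,y)$ in which the separating plane is $\{\sin\vartheta=0\}$. Then $M=S^1\times K$, where $K\subset\{(r,y):r>0\}$.

Put $x=1+(\ell+2)\vartheta/\pi\in\mathbb T$. For large $\ell$, and a suitable choice of the origin of $\vartheta$, the sets $\overline\Gamma_D$ and $\overline\Gamma_N$ lie over the interiors of $J_D$ and $J_N$.

Define $c^{-2}=1+\varepsilon b(x)/r^2$, and define $\tilde c$ in the same way from $\tilde b$. Then
$$r^2(-\Delta-\lambda c^{-2})=-\Big(\frac{\ell+2}\pi\Big)^2\partial_x^2-\varepsilon\lambda b+\mathcal K,\qquad\mathcal K=-(r\partial_r)^2-r^2\partial_y^2-\lambda r^2 .$$
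The Dirichlet operator $\mathcal K$ is self-adjoint with compact resolvent on $L^2(K,r^{-1}dr\,dy)$.

Expand in its eigenfunctions and apply Lemma 4.1, exactly as in §4.2. The elliptic data agree for every $\lambda<0$, so the wave data agree.

A rigid motion of $M$ preserves the axis. It therefore preserves $r$ and acts by $x\mapsto\pm x+x_0$. By (8), it cannot carry $c$ to $\tilde c$. ∎

## 5. Two complements on conjecture (Q5)

**Proposition 5.1.** *Let $(M,g)$ be any compact connected manifold with boundary, of dimension $n\ge3$. Suppose $\overline\Gamma_D\cap\overline\Gamma_N=\emptyset$ and $\lambda\in\mathbb R$ is not a Dirichlet eigenvalue. There are pairwise gauge-inequivalent metrics $g_t$, $0<t\le1$, with $g_1=g$ and $\Lambda_{g_t}(\lambda)=\Lambda_g(\lambda)$. In particular, part 2 of (Q5) holds for $n\ge3$.*

*Proof.* For $t<1$, choose a smooth function $\eta:\partial M\to(0,1]$ with $\eta=t^n$ on $\Gamma_D$ and $\eta=t^{n-2}$ on $\Gamma_N$. Consider the problem
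$$\Delta_gw+\lambda\big(w-w^{\frac{n+2}{n-2}}\big)=0,\qquad w|_{\partial M}=\eta .$$
The constant $1$ is an upper solution. The solution of $\Delta_gw_-=|\lambda|w_-$ with boundary value $\eta$ satisfies $0<w_-\le1$, so it is a lower solution. Hence there is a positive solution $w=c^{n-2}$. Put $g_t=c^4g$.

By (1), $\lambda$ is not a Dirichlet eigenvalue of $g_t$. If $u$ is the solution for $g$ with boundary value $\psi\in C_c^\infty(\Gamma_D)$, then the solution for $g_t$ is $t^nu/w$.

On $\Gamma_N$ we have $u=0$ and $c=t$. So the $g_t$-normal derivative of this solution there is
$$t^{-2}\,t^{n}\,t^{-(n-2)}\,\partial_\nu u=\partial_\nu u .$$
Finally, the metric induced by $g_t$ on $\Gamma_N$ is $t^4$ times the one induced by $g$. Both (G1) and (G2) preserve the induced metric on $\Gamma_N$, so the $g_t$ are pairwise inequivalent. ∎

This rescaling is best regarded as one more conformal gauge. The examples with $i\neq j$ in Theorem 1(a), and those with $n\ge3$ in Theorem 2, remain counterexamples even if all diffeomorphisms and all conformal changes are admitted as gauges.

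**Proposition 5.2.** *Let $n=2$, and let $\Gamma_D,\Gamma_N\subset\partial\mathbb B$ be arcs with disjoint closures. There are metrics on the disc, not related by (G1), with the same $\Lambda(\lambda)$ for every $\lambda$ outside their common Dirichlet spectrum.*

*Proof.* We may use the standard caps and the coordinates of §3.1, where now $\mathbb S_+$ is a half circle. Take a smooth function $f>0$ that is not even and equals $\operatorname{sech}x$ for $|x|\ge a/2$. Put
$$g=f(x)^2(dx^2+g_{\mathbb S_+}),\qquad\tilde g=f(-x)^2(dx^2+g_{\mathbb S_+}).$$
Near the poles both metrics equal $4(1+|z|^2)^{-2}e$, so they are smooth on the disc.

They are isometric under $x\mapsto-x$, which exchanges the two arcs. An isometry fixing $\Gamma_D$ pointwise would be a conformal automorphism of the disc, and hence the identity. This is impossible because $f$ is not even.

Let $\lambda<0$, and expand as in Proposition 3.1. The coefficients are bounded and solve $-v''+(k^2-\lambda f^2)v=F$, or the same equation with $f(-x)$. Here $F=0$ for $x\ge-a$.

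Since $k^2-\lambda f^2\ge k^2>0$, the homogeneous equation has, up to scale, exactly one solution $y_+$ bounded at $+\infty$ and one solution $y_-$ bounded at $-\infty$. Their Wronskian $\mathcal W$ is nonzero, because the square of any solution is convex and no nonzero solution is constant.

Normalize them so that $y_-(-x)=y_+(x)$ for $x\ge a$. The corresponding solutions for $\tilde g$ are $\tilde y_\pm(x)=y_\mp(-x)$. They have the same Wronskian $\mathcal W$, and $\tilde y_\pm=y_\pm$ on $\{\pm x\ge a\}$.

For $x\ge-a$ we have $v=by_+$ and $\tilde v=\tilde b\tilde y_+$, with constants $b,\tilde b$. For $x\le-a$, the difference $v-\tilde v$ is a multiple of $y_-=\tilde y_-$. Taking its Wronskian with $y_-$ at $-a$ gives $(b-\tilde b)\mathcal W=0$.

So the two solutions agree on $\{x>a\}$. Analytic continuation in $\lambda$ completes the proof. ∎

Multiplying both metrics by a suitable constant removes any given $\lambda\ne0$ from their spectrum. So part 1 of (Q5) also fails for $n=2$ at every nonzero frequency.
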